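\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\HK}{\mathcal H^1_{K,\alpha}}
\newcommand{\HL}{\mathcal H^1_{L,\beta}}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm d}
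\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A direct regularity proof for a bulk-surface Cahn--Hilliard model]
{A direct regularity proof for a bulk-surface Cahn--Hilliard model
with Leray velocity fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giorgini, Knopf and Stange showed that the convective bulk-surface
Cahn--Hilliard system with singular potentials has a global strong solution
whenever the velocity fields are of Leray type. We give a short proof of this
theorem that works on the weak solution itself. The potentials, the initial
data and the velocity fields are not approximated, and the chemical potentials
are never differentiated in time. Instead, the relative energy between two
times of the same solution is shown to satisfy a linear differential
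inequality, whose integration yields the higher order bounds. The argument
covers all coupling parameters $K,L\in[0,\infty]$ in two and three dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The Cahn--Hilliard equation describes how a binary mixture separates into its
phases. If the wall of the container takes part in this process, the equation
in the bulk can be coupled to a second Cahn--Hilliard equation on the boundary.
For a mixture that is transported by given flows, one arrives at the following
model from \cite{KS24}:
\begin{subequations}\label{SYS}
\begin{align}
&\pt\phi+\Div(\phi\bv)=m_\Om\Delta\mu &&\text{in }Q,\label{SYS:1}\\
&\mu=-\Delta\phi+F'(\phi) &&\text{in }Q,\label{SYS:2}\\
&\pt\psi+\Div_\Ga(\psi\bw)=m_\Ga\Delta_\Ga\theta-\beta m_\Om\dn\mu
   &&\text{on }\Sigma,\label{SYS:3}\\
&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\dn\phi &&\text{on }\Sigma,\label{SYS:4}\\
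&K\dn\phi=\alpha\psi-\phi &&\text{on }\Sigma,\label{SYS:5}\\
&Lm_\Om\dn\mu=\beta\theta-\mu &&\text{on }\Sigma,\label{SYS:6}\\
&(\phi,\psi)|_{t=0}=(\phi_0,\psi_0).
\end{align}
\end{subequations}
Here $\Om\subset\R^d$, $d\in\{2,3\}$, has the boundary $\Ga$ with outer normal
$\mathbf n$, and $Q=\Om\times(0,T)$, $\Sigma=\Ga\times(0,T)$. The unknowns are
the phase-fields $\phi,\psi$ and the chemical potentials $\mu,\theta$. The
velocity fields $\bv,\bw$ are solenoidal, the mobilities $m_\Om,m_\Ga$ are
positive constants, and $F,G$ are singular potentials such as the logarithmic
one. The parameters $K,L$ range over $[0,\infty]$, where the value $\infty$
stands for a homogeneous Neumann condition. The free energy is
\[
E(\phi,\psi)=\int_\Om\tfrac12|\nabla\phi|^2+F(\phi)\dd x
+\int_\Ga\tfrac12|\nabla_\Ga\psi|^2+G(\psi)
+\tfrac{\sigma(K)}2(\alpha\psi-\phi)^2\dd\Ga,
\]
with $\sigma(r)=1/r$ for $0<r<\infty$ and $\sigma(0)=\sigma(\infty)=0$.

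\medskip\noindent\textbf{State of the art.}
Knopf and Stange proved weak well-posedness of \eqref{SYS} for regular
potentials in \cite{KS24} and for singular ones in \cite{KS25}. The latter
paper also provides strong solutions if the velocity fields have a time
derivative. Giorgini, Knopf and Stange \cite[Theorem~3.6]{GKS} replaced this
requirement by the Leray condition $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, for
$K<\infty$ and $L>0$. For classical Neumann boundary conditions, the
corresponding result is due to Abels, Garcke and Giorgini
\cite[Theorem~2.4]{AGG}. Subsequent work treats instantaneous regularization
and long-time behavior \cite{KPSY}, variable mobilities in two dimensions
\cite{Sta}, and the coupling to a Navier--Stokes--Voigt equation by means of a
viscous approximation \cite{KLW}.

The estimate behind the theorems of \cite{AGG,GKS} formally results from
testing the evolution equations with the time derivatives of the chemical
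potentials. Most of the effort goes into justifying it. In \cite{GKS}, the
subdifferential of the energy is characterized and a solvability theory for a
singular elliptic system is developed. Potentials, initial data and velocity
fields are then regularized, the strong solution theory of \cite{KS25} is
adapted to the regularized problem, and further regularity is derived for its
solutions. Uniform bounds, a passage to the limit and a second round of
estimates follow. We are not aware of an earlier proof that avoids approximate
problems.

\medskip\noindent\textbf{Goals and novelties.}
\begin{enumerate}[label=\textbf{(\Roman*)},leftmargin=*]
\item \textbf{A direct proof.}
We prove \cite[Theorem~3.6]{GKS} without an approximate problem. We freeze a
time $s$ and test the equations at time $t$ with
$(\mu,\theta)(t)-(\mu,\theta)(s)$, which is allowed for every weak solution.
This produces the $t$-derivative of a relative energy, and the theorem follows
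by using an integrating factor. Besides the weak solution itself, we need only
textbook facts on linear scalar elliptic equations.

\item \textbf{All coupling parameters.}
The proof applies equally to $K=\infty$ and to $L=0$. For $d=3$, the case
$L=0$ is obtained in \cite[Remark~3.7]{GKS} only if $K=0$ and the potentials
satisfy an additional relation.
\end{enumerate}
Two time-independent ingredients prepare the proof.
\begin{enumerate}[label=\textbf{(\roman*)},leftmargin=*]
\item In Section~\ref{SEC:REL}, we show that the relative energy controls the
$H^1$-distance. The same inequality bounds the means of the chemical potentials
and gives the chain rule for $E$.
\item In Section~\ref{SEC:ELL}, we bound the singular terms one after the
other, starting in the bulk with a test function that is admissible for every
$K$. We then estimate the convective terms.
\end{enumerate}

Several ideas are borrowed. Lemma~\ref{LEM:TR} is a two-point version of the
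cancellation used in \cite{AGG} and \cite[Section~7, Step~6]{GKS}. Estimates
like those of Proposition~\ref{PROP:ELL} appear in \cite{KS25} and
\cite[Section~5]{GKS}. We prove them anew, testing with truncated powers of the
nonlinearity (cf.~\cite{AW,Abels}) and using the bulk nonlinearity in both
equations (cf.~\cite{CC}). Corollary~\ref{COR:MEAN} is a variant of the usual
estimate of the mean, see \cite{MZ}. The relative energy is a Bregman distance,
and the derivation of a chain rule from convexity is classical
\cite[Lemme~3.3]{Brezis}. Our main contribution is the two-time argument in
Steps~3 and~4 of Section~\ref{SEC:REG}.

\section{Functional framework, tools and assumptions}

\subsection{Notation and function spaces}
Let $\LL^p=L^p(\Om)\times L^p(\Ga)$,
$\WW^{k,p}=W^{k,p}(\Om)\times W^{k,p}(\Ga)$ and $\HH^k=\WW^{k,2}$. Bulk and
surface quantities are combined into pairs:
\begin{gather*}
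u=(\phi,\psi),\qquad q=(\mu,\theta),\qquad b=(\bv,\bw),\\
W'(u)=(F'(\phi),G'(\psi)),\qquad
b\cdot\nabla u=(\bv\cdot\nabla\phi,\bw\cdot\nabla_\Ga\psi).
\end{gather*}
Inequalities like $|u|\le1$ are meant componentwise and almost everywhere. We
put $\HK=\HH^1$ if $K>0$, and
$\HK=\{(\eta,\vartheta)\in\HH^1:\eta|_\Ga=\alpha\vartheta\}$ if $K=0$. The
space $\HL$ is defined likewise. It is dense in $\LL^2$, so $\LL^2$ embeds
into the Hilbert space $(\HL)'$, whose norm we call $\norm{\cdot}_*$. Both this
duality and the inner product of $\LL^2$ are written $\ang{\cdot}{\cdot}$. For
$z=(\eta,\vartheta)$, let
\begin{align*}
a(u,z)&=\int_\Om\nabla\phi\cdot\nabla\eta\dd x
+\int_\Ga\nabla_\Ga\psi\cdot\nabla_\Ga\vartheta
+\sigma(K)(\alpha\psi-\phi)(\alpha\vartheta-\eta)\dd\Ga,\\
m(q,z)&=\int_\Om m_\Om\nabla\mu\cdot\nabla\eta\dd x
+\int_\Ga m_\Ga\nabla_\Ga\theta\cdot\nabla_\Ga\vartheta
+\sigma(L)(\beta\theta-\mu)(\beta\vartheta-\eta)\dd\Ga.
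\end{align*}
The seminorm $[q]=m(q,q)^{1/2}$ is equivalent to the seminorm
$\norm{q}_{L,\beta}$ of \cite{GKS}. Its kernel $N\subset\HL$ is spanned by
$(\beta,1)$ if $L<\infty$, and consists of the locally constant pairs if
$L=\infty$. Let $P$ be the $\LL^2$-orthogonal projection onto $N$. The usual
compactness argument gives the Poincar\'e inequality
\begin{equation}\label{POINC}
\norm{q-Pq}_{\HH^1}\le C[q]\qquad\text{for all }q\in\HL.
\end{equation}
Finally, $\mathcal D=\{u\in\HK:|u|\le1\}$ is the domain of $E$, and
$\mathcal B$ is the space of all $b=(\bv,\bw)$ of class $\HH^1$ with
\[
\Div\bv=0\text{ in }\Om,\qquad
\Div_\Ga\bw=\bv\cdot\mathbf n=\bw\cdot\mathbf n=0\text{ on }\Ga,\qquad
\bv|_\Ga=\bw\text{ if }K=0.
\]

\subsection{Linear tools}
Let $\Om$ be of class $C^3$ and $\kappa\in[0,\infty]$. Suppose that
$y\in H^1(\Om)$ and $r\in H^1(\Ga)$ satisfy $\Delta y\in L^2(\Om)$ and
$\kappa\dn y=r-y$ on $\Ga$ (that is, $\dn y=0$ if $\kappa=\infty$), where
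$\dn y$ is defined by Green's formula. Then
\begin{align}
\norm{\dn y}_{L^2(\Ga)}&\le C\big(\norm y_{H^1(\Om)}
 +\norm{\Delta y}_{L^2(\Om)}+\norm r_{H^1(\Ga)}\big),\label{T1}\\
\norm y_{W^{k,p}(\Om)}&\le C\big(\norm y_{H^1(\Om)}
 +\norm{\Delta y}_{W^{k-2,p}(\Om)}+\norm r_{W^{k-1/p,p}(\Ga)}\big),\label{T2}\\
\norm r_{W^{k,p}(\Ga)}&\le C\big(\norm r_{H^1(\Ga)}
 +\norm{\Delta_\Ga r}_{W^{k-2,p}(\Ga)}\big)\label{T3}
\end{align}
for $k=2$, $p\in[2,6]$ and for $k=3$, $p=2$. By interpolation, \eqref{T3} also
holds for $k=5/2$, $p=2$. In each case, the left-hand side is finite whenever
the right-hand side is. Estimate \eqref{T1} is obvious for $\kappa>0$, and is a
theorem of Ne\v cas for $\kappa=0$ \cite[Theorem~4.24]{McLean}. For \eqref{T2}
see \cite[Sections~2.4--2.5]{Grisvard}, while \eqref{T3} is interior regularity
\cite[Chapters~8--9]{GT} in local charts. We also recall that $\dn$ maps
$H^2(\Om)$ boundedly to $H^{1/2}(\Ga)\hookrightarrow L^4(\Ga)$, maps
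$W^{2,4}(\Om)$ to $L^\infty(\Ga)$, and maps $H^3(\Om)$ to $H^1(\Ga)$.

\subsection{Assumptions}\label{SEC:ASS}
We work under the structural hypotheses of \cite{GKS}. The bounded domain
$\Om$ is of class $C^3$, $|\alpha|\le1$, and $\beta\in\R$ satisfies
$\alpha\beta|\Om|+|\Ga|\ne0$. The potentials split as $F=F_1+F_2$ and
$G=G_1+G_2$, where $F_2,G_2\in C^1(\R)$ have Lipschitz continuous derivatives.
The functions $F_1,G_1\in C([-1,1])\cap C^2(-1,1)$ are strongly convex and
vanish at $0$ together with their first derivatives, and
$F_1'(s),G_1'(s)\to\pm\infty$ as $s\to\pm1$. Moreover, for some
$\kappa_1,\kappa_2>0$,
\begin{equation}\label{DOM}
|F_1'(\alpha s)|\le\kappa_1|G_1'(s)|+\kappa_2\qquad\text{for all }s\in(-1,1).
\end{equation}
The initial datum satisfies
\begin{equation}\label{INIT}
u_0=(\phi_0,\psi_0)\in\mathcal D,\qquad
\delta:=1-\norm{Pu_0}_{\LL^\infty}>0.
\end{equation}
For $L<\infty$, the inequality $\delta>0$ is exactly the condition on the
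bulk-surface mean in \cite{GKS}. For $L=\infty$, it says that the averages of
$u_0$ over $\Om$ and over the components of $\Ga$ lie in $(-1,1)$, which is
automatic under hypothesis \textbf{(C)} below.

From now on, $C$ and $c$ denote positive constants that depend only on $\Om$,
$K$, $L$, $\alpha$, $\beta$, $m_\Om$, $m_\Ga$, $F$, $G$ and $\delta$. In
particular, they are independent of $T$ and $b$.

\section{Main result}

\subsection{Weak solutions}
It is convenient to have a name for the relation between phase-fields and
chemical potentials at a fixed time.

\begin{definition}
A pair $(u,q)\in\mathcal D\times\HL$ is a \emph{state} if $|u|<1$, $Pu=Pu_0$,
and
\begin{equation}\label{STATE}
a(u,z)+\ang{W'(u)}{z}=\ang qz\qquad\text{for all }z\in\HK,
\end{equation}
where $\ang{W'(u)}{z}$ is required to exist as a Lebesgue integral.
\end{definition}

\begin{definition}
Let $b\in L^2(0,T;\mathcal B)$. A \emph{weak solution} of \eqref{SYS} is a pair
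$(u,q)$ with
\begin{gather*}
u\in C([0,T];\LL^2)\cap H^1(0,T;(\HL)')\cap L^\infty(0,T;\HK),\qquad u(0)=u_0,\\
q\in L^2(0,T;\HL),\qquad W'(u)\in L^2(0,T;\LL^2),
\end{gather*}
which at almost every time is a state and satisfies
\begin{equation}\label{WEAK}
\ang{\pt u}{z}+m(q,z)=-\ang{b\cdot\nabla u}{z}\qquad\text{for all }z\in\HL,
\end{equation}
and for which
\begin{equation}\label{EI}
E(u(t))+\int_0^t[q]^2\dd s\le E(u_0)-\int_0^t\ang{b\cdot\nabla u}{q}\dd s
\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

This is the notion used in \cite{KS25,GKS}, with the convective terms
integrated by parts. The conservation law $Pu(t)=Pu_0$ is \eqref{WEAK} for
$z\in N$. By \cite[Theorems~3.4 and~3.6]{KS25}, under the assumptions of
Section~\ref{SEC:ASS} there is exactly one weak solution for all
$K,L\in[0,\infty]$ and all solenoidal, tangential $b\in L^2(0,T;\LL^3)$. This
includes every $b\in L^2(0,T;\mathcal B)$. Nothing else from \cite{KS25} will
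be used.

\subsection{Strong solutions}

\begin{theorem}\label{THM}
Let $K,L\in[0,\infty]$, let the assumptions of Section~\ref{SEC:ASS} hold, and
let $b\in L^\infty(0,T;\LL^2)\cap L^2(0,T;\mathcal B)$. Assume the
compatibility condition
\begin{enumerate}[label=\textnormal{\textbf{(C)}},leftmargin=*]
\item there is $q_0=(\mu_0,\theta_0)\in\HL$ such that $(u_0,q_0)$ is a state.
\end{enumerate}
Then the weak solution of \eqref{SYS} satisfies
\begin{align*}
\pt u&\in L^\infty(0,T;(\HL)')\cap L^2(0,T;\HH^1),\\
u&\in L^\infty(0,T;\WW^{2,6})\cap\big(C(\overline Q)\times C(\overline\Sigma)\big),\\
q&\in L^\infty(0,T;\HL)\cap L^2(0,T;\HH^3),\\
W'(u)&\in L^2(0,T;\LL^\infty)\cap L^\infty(0,T;\LL^6).
\end{align*}
It solves \eqref{SYS} almost everywhere and is thus the unique strong solution.
With $V=\int_0^T\norm b_{\HH^1}^2\dd t$, we have
\begin{equation}\label{MAIN}
\esssup_{(0,T)}\,[q]^2
+\int_0^T\norm{\pt u}_{\HH^1}^2
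+\norm{(\nabla\mu,\nabla_\Ga\theta)}_{\HH^2}^2\dd t
\le C\big(1+[q_0]^2+V\big)e^{CV}.
\end{equation}
\end{theorem}

The proof is given in Section~\ref{SEC:REG}.

\begin{remark}\label{REM}
Since $e^{CV}\le1+CVe^{CV}$, inequality \eqref{MAIN} contains both estimates
proved in \cite[Theorem~3.6]{GKS}. Our constant does not depend on $[q_0]$ or
$E(u_0)$. We have corrected two slips in the printed statement of that theorem.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Its first estimate has $\int_0^T\norm b_{\HH^1}\dd t$ in the exponent,
without the square. The proof \cite[Section~7, Step~8]{GKS} yields $V$, as
here.
\item Its list of quantities on which the constant depends omits the
mobilities, which the proof normalizes to one, and the conserved means. The
proof does let constants depend on the latter, see \cite[Remark~6.1]{GKS}.
\end{enumerate}
Appendix~\ref{APP} shows that the estimates are false without the square or
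without the dependence on $\delta$.
\end{remark}

\section{The relative free energy}\label{SEC:REL}

\begin{lemma}\label{LEM:REL}
There is a constant $\Lambda>0$ such that, for every state $(u,q)$ and every
$z\in\mathcal D$,
\begin{equation}\label{REL}
2\big(E(z)-E(u)-\ang q{z-u}\big)+\Lambda\norm{z-u}_*^2
\ge\tfrac12\norm{z-u}_{\HH^1}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be a Lipschitz constant of $F_2'$ and $G_2'$. Then
$F(r)-F(s)-F'(s)(r-s)\ge-\frac\ell2(r-s)^2$ for $|r|\le1$ and $|s|<1$, and
likewise for $G$. Testing \eqref{STATE} with $z-u$, we get
\[
2\big(E(z)-E(u)-\ang q{z-u}\big)\ge a(z-u,z-u)-\ell\norm{z-u}_{\LL^2}^2
\ge\norm{z-u}_{\HH^1}^2-(\ell+1)\norm{z-u}_{\LL^2}^2.
\]
Since $\HH^1$ is compactly embedded in $\LL^2$, Ehrling's lemma provides
$\Lambda$ with
$(\ell+1)\norm\cdot_{\LL^2}^2\le\frac12\norm\cdot_{\HH^1}^2+\Lambda\norm\cdot_*^2$.
\end{proof}

\begin{corollary}\label{COR:MEAN}
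Every state satisfies
$\norm q_{\HH^1}+\norm u_{\HH^1}^2+|E(u)|\le C(1+[q])$.
\end{corollary}

\begin{proof}
The set $\mathcal D$ is bounded in $\LL^2$, and
$E(u)\ge\frac12\norm u_{\HH^1}^2-C$. Hence \eqref{REL} implies
\begin{equation}\label{VI}
\tfrac12\norm u_{\HH^1}^2+\ang q{z-u}\le E(z)+C
\qquad\text{for all }z\in\mathcal D.
\end{equation}
Write $Pq=\tau\nu$ with $\tau\ge0$, $\nu\in N$ and $\norm\nu_{\LL^\infty}=1$.
As $N$ has finite dimension, $\norm\nu_{\LL^2}^2\ge\gamma$ for a fixed
$\gamma>0$. The pair $(\eta,\vartheta)=Pu+\delta\nu$ is locally constant and
bounded by $1$. To correct its trace, fix a thin collar of $\Ga$ of volume at
most $\gamma\delta/4$, and $\zeta\in C_c^\infty(\Om;[0,1])$ with $\zeta=1$
outside the collar. Extend $\vartheta$ to the collar as a locally constant
function. Then
\[
z=\big(\zeta\eta+(1-\zeta)\alpha\vartheta,\ \vartheta\big)\in\mathcal D,\qquad
E(z)\le C,\qquad
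\ang\nu{z-u}=\ang\nu{z-Pu}\ge\gamma\delta/2.
\]
Therefore, by \eqref{VI} and \eqref{POINC},
\[
\tau\gamma\delta/2\le\ang q{z-u}-\ang{q-Pq}{z-u}\le C(1+[q]).
\]
Together with \eqref{POINC}, this bounds $\norm q_{\HH^1}$. Taking $z=0$ in
\eqref{VI} then bounds $\norm u_{\HH^1}^2$, and hence $|E(u)|$.
\end{proof}

\section{Estimates for the bulk-surface elliptic system}\label{SEC:ELL}

\begin{proposition}\label{PROP:ELL}
Every state satisfies \eqref{SYS:2}, \eqref{SYS:4} and \eqref{SYS:5} almost
everywhere, and
\begin{align}
\norm u_{\WW^{2,6}}+\norm{W'(u)}_{\LL^6}&\le C(1+[q]),\label{ELL6}\\
\norm{W'(u)}_{\LL^\infty}&\le C\big(1+[q]+\norm q_{\LL^\infty}\big).\label{ELLINF}
\end{align}
\end{proposition}

\begin{proof}
Put $(f,g)=q-(F_2'(\phi),G_2'(\psi))$ and $M=1+[q]$. By
Corollary~\ref{COR:MEAN}, we have $\norm u_{\HH^1}+\norm{(f,g)}_{\LL^6}\le CM$.

\smallskip\noindent\textbf{Step 1: The bulk potential.}
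Let $p\in[2,\infty)$ with $(f,g)\in\LL^p$. Let $\omega_k$ be the truncation of
$F_1'$ at the heights $\pm k$. The function $\chi=|\omega_k|^{p-2}\omega_k$ is
Lipschitz continuous and non-decreasing on $[-1,1]$, and $\chi(0)=0$. For
$\alpha\neq0$, we test \eqref{STATE} with
\[
z=\big(\chi(\phi),\ \alpha^{-1}\chi(\alpha\psi)\big).
\]
For every $K$, this pair belongs to $\HK$, and $a(u,z)\ge0$ because $\chi$ is
monotone. Its second component has the sign of $\psi$, and so does
$G_1'(\psi)$. Thus
\[
\int_\Om|\omega_k(\phi)|^p\dd x\le\int_\Om|f|\,|\omega_k(\phi)|^{p-1}\dd x
+\frac1{|\alpha|}\int_\Ga\big(|g|-|G_1'(\psi)|\big)
|\omega_k(\alpha\psi)|^{p-1}\dd\Ga.
\]
The last integrand can be positive only where $|G_1'(\psi)|<|g|$, and there
$|\omega_k(\alpha\psi)|\le\kappa_1|g|+\kappa_2$ by \eqref{DOM}. With Young's
inequality, we obtain
\[
\norm{\omega_k(\phi)}_{L^p(\Om)}^p\le\norm f_{L^p(\Om)}^p
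+\frac p{|\alpha|\kappa_1}\big\|\kappa_1|g|+\kappa_2\big\|_{L^p(\Ga)}^p.
\]
For $\alpha=0$, the test function $(\chi(\phi),0)$ gives the same bound without
the boundary term. Taking $p$-th roots and letting $k\to\infty$, we find
\begin{equation}\label{FP}
\norm{F_1'(\phi)}_{L^p(\Om)}\le C\big(1+\norm{(f,g)}_{\LL^p}\big).
\end{equation}
The constant is independent of $p$, so \eqref{FP} extends to $p=\infty$.

\smallskip\noindent\textbf{Step 2: The surface potential.}
Testing \eqref{STATE} with pairs $(\eta,0)\in\HK$ shows that
$-\Delta\phi=f-F_1'(\phi)$ and that \eqref{SYS:5} holds; for $K=0$, the latter
is part of the definition of $\HK$. By \eqref{FP} and \eqref{T1},
\begin{equation}\label{START}
\norm{\Delta\phi}_{L^6(\Om)}+\norm{\dn\phi}_{L^2(\Ga)}\le CM.
\end{equation}
Next, we test with $(\alpha\widetilde\vartheta,\vartheta)$, where
$\widetilde\vartheta\in H^1(\Om)$ extends a given $\vartheta\in H^1(\Ga)$.
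Green's formula yields
\begin{equation}\label{SURF}
\int_\Ga\nabla_\Ga\psi\cdot\nabla_\Ga\vartheta+G_1'(\psi)\vartheta\dd\Ga
=\int_\Ga(g-\alpha\dn\phi)\vartheta\dd\Ga,
\end{equation}
which is the weak form of \eqref{SYS:4}. Choose $\vartheta=\chi(\psi)$, with
$\chi$ now built from $G_1'$ instead of $F_1'$. The gradient term is
non-negative, so H\"older's inequality and the limit $k\to\infty$ give
\begin{equation}\label{GP}
\norm{G_1'(\psi)}_{L^p(\Ga)}\le\norm{g-\alpha\dn\phi}_{L^p(\Ga)}
\end{equation}
for all $p\in[2,\infty)$, and hence also for $p=\infty$.

\smallskip\noindent\textbf{Step 3: Bootstrap.}
Suppose that $\norm{\dn\phi}_{L^p(\Ga)}\le CM$ for some $p\in[2,6]$. Then
$\norm{\Delta_\Ga\psi}_{L^p(\Ga)}\le CM$ by \eqref{SURF} and \eqref{GP}.
Applying \eqref{T3} and then \eqref{T2}, we get $\norm u_{\WW^{2,p}}\le CM$.
By \eqref{START} and the mapping properties of $\dn$, this implication can be
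used successively with $p=2$, $4$ and $6$. Hence
$\norm u_{\WW^{2,6}}+\norm{\dn\phi}_{L^\infty(\Ga)}\le CM$. The remaining
bounds are \eqref{FP} and \eqref{GP} with $p=6$ and $p=\infty$.
\end{proof}

Next, we show that when the convective term is paired with a difference of
chemical potentials, the result is controlled by the difference of the
phase-fields.

\begin{lemma}\label{LEM:TR}
Let $b\in\mathcal B$, and let $(u,q)$ and $(\tilde u,\tilde q)$ be states. Then
\begin{align}
\norm{b\cdot\nabla u}_{\HH^1}&\le C\norm b_{\HH^1}(1+[q]),\label{TR1}\\
|\ang{b\cdot\nabla u}{q-\tilde q}|
&\le C\norm b_{\HH^1}\big(1+[q]+[\tilde q]\big)\norm{u-\tilde u}_{\HH^1}.
\label{TR2}
\end{align}
\end{lemma}

\begin{proof}
The product rule gives
$\norm{b\cdot\nabla u}_{\HH^1}\le C\norm b_{\HH^1}\norm u_{\WW^{1,\infty}}
+C\norm b_{\LL^3}\norm u_{\WW^{2,6}}$, so \eqref{TR1} follows from
\eqref{ELL6}. If $K=0$, then $\bv|_\Ga=\bw$ is tangential, and thus
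$\bv\cdot\nabla\phi=\alpha\bw\cdot\nabla_\Ga\psi$ on $\Ga$. Hence
$b\cdot\nabla u\in\HK$ for every $K$.

For $0<\lambda<1$, we have $(F(\lambda\phi),G(\lambda\psi))\in\HH^1$. As $b$ is
solenoidal and tangential, it is orthogonal to the gradient of this pair, that
is, $\ang{W'(\lambda u)}{b\cdot\nabla u}=0$. Since
$|W'(\lambda u)|\le|W'(u)|+C$, we may let $\lambda\to1$. The same applies to
$\tilde u$, so
\[
\ang{W'(u)}{b\cdot\nabla u}=0=\ang{W'(\tilde u)}{b\cdot\nabla\tilde u}.
\]
Testing \eqref{STATE} for both states with $b\cdot\nabla u$ and subtracting, we
therefore obtain
\[
\ang{b\cdot\nabla u}{q-\tilde q}
=a(u-\tilde u,b\cdot\nabla u)-\ang{W'(\tilde u)}{b\cdot\nabla(u-\tilde u)}.
\]
The first term is bounded by means of \eqref{TR1}. The modulus of the second is
at most $C\norm{W'(\tilde u)}_{\LL^6}\norm b_{\LL^3}\norm{u-\tilde u}_{\HH^1}$,
and \eqref{ELL6} applies.
\end{proof}

\section{Higher regularity of the weak solution}\label{SEC:REG}

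\begin{proof}[Proof of Theorem~\ref{THM}]
Let $(u,q)$ be the weak solution. We assign the value $q(0):=q_0$ and write
\[
Y(t)=1+[q(t)]^2,\qquad B(t)=\norm{b(t)}_{\HH^1}.
\]

\noindent\textbf{Step 1: Basic bounds.}
Integrating by parts and using $|u|\le1$, we have
$|\ang{b\cdot\nabla u}z|\le C\norm b_{\LL^2}[z]$ for $z\in\HL$. Thus
\eqref{WEAK}, \eqref{EI} and Corollary~\ref{COR:MEAN}, applied to $(u_0,q_0)$,
give
\begin{equation}\label{BASIC}
\norm{\pt u}_*\le C\big([q]+\norm b_{\LL^2}\big)\ \text{ a.e.},\qquad
\int_0^T[q]^2\dd t\le C\big(Y(0)+V\big).
\end{equation}

\noindent\textbf{Step 2: The chain rule.}
Let $\pt^h$ be the forward difference quotient with step $h>0$. We apply
\eqref{REL} to the times $t$ and $t+h$ in both orders. For almost all
$t<T-h$, this gives
\[
\ang{\pt^hu(t)}{q(t)}-\tfrac{\Lambda h}2\norm{\pt^hu(t)}_*^2
\le\pt^h(E\circ u)(t)
\le\ang{\pt^hu(t)}{q(t+h)}+\tfrac{\Lambda h}2\norm{\pt^hu(t)}_*^2.
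\]
As $h\to0$, both bounds tend to $\ang{\pt u}q$ in $L^1_{\mathrm{loc}}(0,T)$.
Hence $E\circ u$ agrees almost everywhere with an absolutely continuous
function $\mathcal E$ on $[0,T]$ such that $\mathcal E'=\ang{\pt u}q$. By
\eqref{EI}, $\mathcal E(0)\le E(u_0)$.

\smallskip\noindent\textbf{Step 3: Comparison of two times.}
Fix $s\in[0,T)$ such that $(u(s),q(s))$ is a state and
$\mathcal E(s)\le E(u(s))$. Almost every $s$ qualifies, and by \textbf{(C)} so
does $s=0$. The relative energy
\[
D(t)=2\big(\mathcal E(t)-E(u(s))-\ang{u(t)-u(s)}{q(s)}\big)
+\Lambda\norm{u(t)-u(s)}_*^2
\]
is absolutely continuous on $[s,T]$, and $D(s)\le0$. By Lemma~\ref{LEM:REL},
\begin{equation}\label{COERC}
D(t)\ge\tfrac12\norm{u(t)-u(s)}_{\HH^1}^2\qquad\text{for almost all }t.
\end{equation}
In particular, $D\ge0$ on $[s,T]$. Differentiating, we have
\[
D'(t)\le2\ang{\pt u(t)}{q(t)-q(s)}+2\Lambda\norm{\pt u(t)}_*\norm{u(t)-u(s)}_*.
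\]
For the first term, we use \eqref{WEAK} with $z=q(t)-q(s)$ and the identity
$2m(q(t),z)=Y(t)-Y(s)+[z]^2$. The convective term is bounded by \eqref{TR2},
where we insert $[q(t)]\le[q(s)]+[z]$. Together with \eqref{BASIC} and
\eqref{COERC}, this gives
\[
D'(t)+Y(t)-Y(s)+[z]^2
\le C\Big(B(t)[z]+B(t)\sqrt{Y(s)}+[q(t)]\Big)\sqrt{D(t)}.
\]
Let $h>0$ be arbitrary. By Young's inequality, the right-hand side is at most
\[
[z]^2+cB(t)^2D(t)+\frac{D(t)}{2h}+ch\big(B(t)^2Y(s)+[q(t)]^2\big),
\]
with a constant $c$ that is independent of $h$ and $s$ and remains fixed for
the rest of the proof. In terms of $\Phi(t)=D(t)+hY(s)$, we have shown the
linear differential inequality
\begin{equation}\label{KEY}
\Phi'+\frac D{2h}+Y\le\Big(\frac1h+cB^2\Big)\Phi+ch[q]^2
\qquad\text{a.e.~in }(s,T).
\end{equation}

\noindent\textbf{Step 4: Integration.}
Define
\[
\rho(t)=\exp\Big(-c\int_0^tB^2\dd\tau\Big),\qquad
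k_h(t)=\frac1he^{-t/h},\qquad
(M_hf)(s)=\int_s^Tk_h(t-s)f(t)\dd t.
\]
The operator $M_h$ is a convolution with an approximate identity. So it is a
contraction on $L^1(0,T)$, and $M_hf\to f$ in $L^p(0,T)$ as $h\to0$ for all
scalar or Hilbert space valued $f\in L^p(0,T)$, $p\in\{1,2\}$. Moreover, $M_hf$
is absolutely continuous on $[0,T]$, with
\begin{equation}\label{MH}
h\,(M_hf)'=M_hf-f.
\end{equation}
We set
\[
Z_h=M_h(\rho Y),\qquad
U_h(s)=\frac1h\int_s^Tk_h(t-s)\big(u(t)-u(s)\big)\dd t.
\]
By the Cauchy--Schwarz inequality and \eqref{COERC}, we have
$h^2\norm{U_h(s)}_{\HH^1}^2\le2\int_s^Tk_h(t-s)D(t)\dd t$. Now multiply
\eqref{KEY} by its integrating factor $\rho(t)k_h(t-s)$ and integrate over
$(s,T)$. Since $\Phi(T)\ge0$, $\Phi(s)\le hY(s)$ and $\rho(T)\le\rho\le1$, the
result is
\begin{equation}\label{INT}
\frac{h\rho(T)}4\norm{U_h(s)}_{\HH^1}^2+Z_h(s)
\le\rho(s)Y(s)+ch\,M_h([q]^2)(s).
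\end{equation}
For $s=0$, this gives $Z_h(0)\le Y(0)+c\int_0^T[q]^2\dd t$, because
$hk_h\le1$. For almost every $s$, in view of \eqref{MH}, it says that
\[
Z_h'(s)+\frac{\rho(T)}4\norm{U_h(s)}_{\HH^1}^2\le c\,M_h([q]^2)(s).
\]
Integrating in $s$ and using \eqref{BASIC}, we arrive at
\begin{equation}\label{UNIF}
Z_h(t)+\frac{\rho(T)}4\int_0^t\norm{U_h}_{\HH^1}^2\dd s
\le Y(0)+2c\int_0^T[q]^2\dd s\le C\big(Y(0)+V\big)
\end{equation}
for all $t\in[0,T]$. As $h\to0$, we have $0\le Z_h\to\rho Y$ in $L^1(0,T)$.
Furthermore, an integration by parts shows that
\[
U_h(s)=M_h(\pt u)(s)-k_h(T-s)\big(u(T)-u(s)\big).
\]
Thus $U_h\to\pt u$ in $L^2(0,T';(\HL)')$ for every $T'<T$, and, by
\eqref{UNIF}, weakly in $L^2(0,T;\HH^1)$. As $\rho\ge\rho(T)=e^{-cV}$, we
conclude that
\begin{equation}\label{CORE}
\esssup_{(0,T)}Y+\int_0^T\norm{\pt u}_{\HH^1}^2\dd t
\le C\big(Y(0)+V\big)e^{cV}.
\end{equation}

\noindent\textbf{Step 5: Spatial regularity.}
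Combining \eqref{CORE} with \eqref{BASIC}, Corollary~\ref{COR:MEAN} and
\eqref{ELL6}, we obtain all four $L^\infty(0,T)$-bounds of the theorem. Since
$u\in C([0,T];\LL^2)\cap L^\infty(0,T;\HH^2)$, interpolation gives
$u\in C(\overline Q)\times C(\overline\Sigma)$.

Put $r=(r_\Om,r_\Ga)=-\pt u-b\cdot\nabla u$. By \eqref{TR1} and \eqref{CORE},
\begin{equation}\label{RHS}
\int_0^T\norm r_{\HH^1}^2\dd t\le C(1+V)\big(Y(0)+V\big)e^{cV}.
\end{equation}
At almost every time, $\hat q=(\hat\mu,\hat\theta)=q-Pq$ satisfies
$m(\hat q,z)=\ang rz$ for all $z\in\HL$. The choice $z=\hat q$ and
\eqref{POINC} give $\norm{\hat q}_{\HH^1}\le C\norm r_{\LL^2}$. Testing with
$(\eta,0)$ and $(\beta\widetilde\vartheta,\vartheta)$ as in the proof of
Proposition~\ref{PROP:ELL}, we find
\[
-m_\Om\Delta\hat\mu=r_\Om,\qquad
Lm_\Om\dn\hat\mu=\beta\hat\theta-\hat\mu,\qquad
-m_\Ga\Delta_\Ga\hat\theta=r_\Ga-\beta m_\Om\dn\hat\mu.
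\]
By \eqref{T1}, $\dn\hat\mu\in L^2(\Ga)$. Applying \eqref{T3} and \eqref{T2}
alternately, we obtain in turn
\[
\hat\theta\in H^2(\Ga),\quad\hat\mu\in H^2(\Om),\quad
\hat\theta\in H^{5/2}(\Ga),\quad\hat\mu\in H^3(\Om),\quad
\hat\theta\in H^3(\Ga),
\]
each norm being at most $C\norm r_{\HH^1}$. Hence \eqref{SYS:1},
\eqref{SYS:3} and \eqref{SYS:6} hold almost everywhere, and the other equations
do so by Proposition~\ref{PROP:ELL}. As $Pq$ is locally constant and
$1+V\le e^V$, estimate \eqref{MAIN} follows from \eqref{CORE} and \eqref{RHS}.
Finally, $Pq\in L^\infty(0,T;N)$, so
$q\in L^2(0,T;\HH^3)\hookrightarrow L^2(0,T;\LL^\infty)$, and \eqref{ELLINF}
yields $W'(u)\in L^2(0,T;\LL^\infty)$.
\end{proof}

\appendix
\section{On the form of the estimate}\label{APP}

The following two examples justify Remark~\ref{REM}. They play no role in the
proof of Theorem~\ref{THM}. In both, $\Om$ is the unit ball of $\R^3$, $K=0$,
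$L=\infty$, $\alpha=\beta=m_\Om=m_\Ga=1$, and $F=G=F_1$.

\subsection{The square in the exponent}
Fix $u_0=(\phi_0,0)$ with $\phi_0\in C_c^\infty(\Om)$, $|\phi_0|\le\frac12$ and
$\phi_0=x_1^2$ near the origin. Then \textbf{(C)} holds. Given
$\varepsilon\in(0,1)$, choose a solenoidal $\bv_0\in C_c^\infty(\Om;\R^3)$ that
equals $(-2x_1,x_2,x_3)$ near the origin. After replacing it by
$\lambda\bv_0(\cdot/\lambda)$ with small $\lambda$, we have
$\norm{\bv_0}_{H^1}\le\varepsilon$. Let $g\ge0$, $g\not\equiv0$, be smooth and
supported in a ball about the origin on which both formulas hold. For large
$A$, set $T=A^{-20/3}$, $b=T^{-1}(\log A)(\bv_0,0)$ and
\[
\zeta(t,x)=(\partial_1^2g)\big(A^{2t/T}x_1,\,A^{1-t/T}x_2,\,A^{1-t/T}x_3\big).
\]
Then $\pt\zeta+\bv\cdot\nabla\zeta=0$, so \eqref{SYS:1} gives
\[
2A^{-2}\int_\Om g\dd x=\int_\Om\phi_0\zeta(0)\dd x
=\int_\Om\phi(T)\zeta(T)\dd x+\int_Q\nabla\mu\cdot\nabla\zeta\dd x\dd t.
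\]
We have $\zeta(T)=A^{-4}\partial_{x_1}^2\big(g(A^2x_1,x_2,x_3)\big)$. By
H\"older's inequality, the first term on the right is thus
$O(A^{-17/3})\norm{\phi(T)}_{W^{2,6}}$. Moreover,
$\norm{\nabla\zeta(t)}_{L^2}=O(A)$ uniformly in $t$. With \eqref{ELL6}, it
follows that $\esssup(1+[q])$ grows at least like $A^{11/3}$ as $A\to\infty$.
On the other hand, a bound
$[q]^2\le C_0(1+[q_0]^2+V)\exp(C_0\int_0^T\norm b_{\HH^1}\dd t)$ with $C_0$
independent of $T$ and $b$ would give
$[q]=O(A^{10/3+C_0\varepsilon/2}\log A)$. For small $\varepsilon$, this is a
contradiction.

\subsection{The dependence on the means}
Let $\varepsilon\in(0,1)$ and $\lambda\ge F'(1-\varepsilon)$. The problem
$-\Delta\phi+F'(\phi)=\lambda$, $\phi|_\Ga=1-\varepsilon$, has a unique solution
$\phi_\lambda\in C^2(\overline\Om)$ between the subsolution $1-\varepsilon$ and
the supersolution $(F')^{-1}(\lambda)$. It is radial and superharmonic, and it
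depends continuously on $\lambda$ in $H^1(\Om)$. The function
$\lambda-F'(\phi_\lambda)=-\Delta\phi_\lambda\ge0$ is bounded in
$L^1_{\mathrm{loc}}(\Om)$, so $\phi_\lambda\to1$ in measure as
$\lambda\to\infty$. Since the trace is fixed, this forces
$\norm{\nabla\phi_\lambda}_{L^2}\to\infty$. We can therefore choose $\lambda$
such that $u_0=(\phi_\lambda,1-\varepsilon)$ has the energy
$\frac12+(|\Om|+|\Ga|)\max F$, which is independent of $\varepsilon$. Condition
\textbf{(C)} holds with $[q_0]=0$, and
\begin{equation}\label{STEEP}
1\le\norm{\nabla\phi_0}_{L^2}^2
=\int_\Om(-\Delta\phi_0)(\phi_0-1+\varepsilon)\dd x
\le\varepsilon|\Ga|\,\norm{\nabla\phi_0}_{L^\infty}.
\end{equation}
Take $b=T^{-1/2}(\bv_0,0)$ with a solenoidal $\bv_0\in C_c^\infty(\Om;\R^3)$ of
unit $H^1$-norm, so that $V=1$. Suppose that the resulting bounds on
$\nabla\pt\phi$ and $\nabla\Delta\mu$ in $L^2(Q)$ were independent of
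$\varepsilon$. Then \eqref{SYS:1} would give
$T^{-1}\int_0^T\norm{\nabla(\bv_0\cdot\nabla\phi)}_{L^2}^2\dd t\le C_0$, with
$C_0$ independent of $\varepsilon$, $T$ and $\bv_0$. By \eqref{BASIC}, the time
average of $\phi$ tends to $\phi_0$ in the sense of distributions as $T\to0$.
Hence $\norm{\nabla(\bv_0\cdot\nabla\phi_0)}_{L^2}^2\le C_0$ for all such
$\bv_0$. Rotating a fixed field and concentrating it at an arbitrary point of
$\Om$, we would obtain a bound on $\norm{\nabla\phi_0}_{L^\infty}$ that is
independent of $\varepsilon$. This contradicts \eqref{STEEP}.

\end{document}
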